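\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathsf{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\p}{\partial}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\toP}{\overset{P}{\longrightarrow}}
\newcommand{\tod}{\overset{d}{\longrightarrow}}

\begin{document}

\title{A Short Proof of the Chi-Squared Limit of the Score Test for Marks in Hawkes Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Clinet, Dunsmuir, Peters and Richards showed that the score statistic for testing whether marks influence the intensity of a Hawkes process is asymptotically chi-squared under the null hypothesis. A short proof of their theorem is given, for a general decay function and stationary ergodic marks. It rests on one law of large numbers, obtained from the cluster representation, and on the fact that the score has mean zero at every value of the Hawkes parameters. No renewal inequality, Sobolev embedding or Burkholder--Davis--Gundy inequality is needed, and no derivative of the score is computed. Positive definiteness of the limiting information is proved along the way. The non-central limit under local alternatives follows by contiguity.
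\end{abstract}

\section{Introduction}\label{sec:intro}

The self-exciting processes of \citet{Hawkes1971} are standard models for events that arrive in bursts, such as earthquakes, neuronal spikes and orders in electronic markets. Events often carry marks, and one wants to know which marks affect the rate of later events. \citet{RDP} proposed a score test for this purpose. Only the unmarked model has to be fitted, so many candidate marks can be screened cheaply. \citet{Bonnet} discuss it alongside other likelihood based tests.

The test is justified by Theorem 1 of \citet{CDPR}, which gives a chi-squared limit under the null hypothesis and allows serially dependent marks. (Numbering and comparisons refer to the 2019 arXiv version.) Its proof adapts the quasi-likelihood analysis of \citet{CY}. The process is compared with a stationary version through a renewal inequality, and a functional central limit theorem is proved. The derivative of the score in the nuisance parameters is then split into three terms. Each is controlled uniformly in the parameter, one of them by the Sobolev and Burkholder--Davis--Gundy inequalities. We know of no other proof. The later likelihood theory for marked processes in \citet{Clinet} assumes moments of all orders and a rate in the ergodic theorem, so it does not cover this result.

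This paper gives a simpler proof, based on two observations. First, in the cluster representation of \citet{HO}, starting the process earlier only adds points. Convergence to equilibrium is therefore monotone convergence, and the law of large numbers follows from the independence of clusters. Second, with correctly centred marks the score has mean zero at \emph{every} value of the Hawkes parameter. The score divided by the length of the observation period therefore tends to zero pointwise. Its second derivative is bounded in probability, so its first derivative tends to zero as well. This is what is needed to substitute the estimated parameter.

Both ideas have antecedents. Kwan, Chen and Dunsmuir used clusters to prove ergodicity of the unmarked intensity for general kernels (see the account in \citealp[Section 1]{KCD}), and \citet{Graham} used them to construct regeneration times. Our averaging of a converging family of stationary processes is an easy $L^1$ form of the ergodic theorem of \citet{Maker}. The insensitivity of the score to nuisance parameters is the orthogonality of \citet{Neyman}. It arises here from double robustness, which has been exploited for other score tests by \citet{Dukes} and, for counting processes, by \citet{CPH}. Bounding a first derivative by the function and its second derivative goes back to \citet{Landau}. The martingale treatment of the score at the true parameter, familiar since \citet{Ogata}, is shared with \citet{CDPR}, as is the idea of substituting the two estimators one at a time.

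We keep the model and, as far as possible, the notation of \citet{CDPR}. Events occur at times $0<t_1<t_2<\cdots$, have counting measure $N$, and carry marks $\x_i\in\mathbb{X}\subset\R^d$. They are observed on $[0,T]$. The intensity, given the past times and marks, is
\begin{equation}\label{eq:model}
\lambda_g(t;\theta,\phi,\psi)=\eta+\vartheta\sum_{t_i<t}w(t-t_i;\alpha)\,g(\x_i;\phi,\psi),
\qquad g(\x;\phi,\psi)=\frac{h(\x;\psi)}{\E_\phi[h(\mathbf X;\psi)]}.
\end{equation}
Here $\theta=(\eta,\vartheta,\alpha)$ ranges over a bounded open set $\Theta$ on which $\eta,\vartheta>0$, and the decay function $w(\cdot;\alpha)$ is a probability density on $(0,\infty)$. The parameter $\phi$ governs the law of a mark $\mathbf X$, the parameter $\psi\in\R^r$ governs its effect, and $h(\cdot;0)\equiv1$. True values carry a star, and $\vartheta^*<1$. Under $H_0:\psi=0$ the intensity is $\lambda(t;\theta^*)$, where
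\begin{equation}\label{eq:null}
\lambda(t;\theta)=\eta+\vartheta\sum_{t_i<t}w(t-t_i;\alpha).
\end{equation}

The marks are $\x_i=\y_{t_i}$, where $(\y_t)_{t\in\R}$ is a stationary process that is independent of $N$ under $H_0$. We use this only in the following form: given the event times, the marks at times $s_1,\dots,s_n$ have the law of $(\y_{s_1},\dots,\y_{s_n})$, and this law is measurable in $(s_1,\dots,s_n)$. No path regularity is required, so i.i.d.\ marks are included.

Section \ref{sec:score} recalls the statistic. Section \ref{sec:main} states the theorem and checks that its conditions follow from those of \citet{CDPR}. Section \ref{sec:power} treats local alternatives and Section \ref{sec:concl} concludes. The theorems are proved in the two appendices.

\section{The Score Test}\label{sec:score}

Let $H(\x)=\p_\psi h(\x;0)$, so that $\p_\psi g(\x;\phi,0)=H(\x)-\E_\phi[H(\mathbf X)]$. At $\psi=0$ the score for $\psi$ thus depends on $\phi$ only through the centring vector $m=\E_\phi[H(\mathbf X)]$. We take $\beta=(\theta,m)\in\Theta\times\R^r$ as the nuisance parameter. Its true value is $\beta^*=(\theta^*,\mu_H)$, where $\mu_H=\E[H(\y_0)]$, and we put $G=H-\mu_H$.

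The derivative of \eqref{eq:model} in $\psi$ at $\psi=0$ is
\[
U(t;\beta)=\vartheta\sum_{t_i<t}w(t-t_i;\alpha)\{H(\x_i)-m\}.
\]
Comparison with \eqref{eq:null} gives
\begin{equation}\label{eq:affine}
U(t;\theta,m)=U(t;\theta,\mu_H)-(m-\mu_H)\{\lambda(t;\theta)-\eta\}.
\end{equation}
With $v^{\otimes2}=vv^\T$, the score for $\psi$ and the empirical information are
\begin{align*}
S_T(\beta)&=\int_0^T\frac{U(t;\beta)}{\lambda(t;\theta)}\,N(dt)-\int_0^TU(t;\beta)\,dt,\\
\I_T(\beta)&=\int_0^T\Big(\frac{U(t;\beta)}{\lambda(t;\theta)}\Big)^{\otimes2}N(dt).
\end{align*}
Given estimators $\hat\beta_T=(\hat\theta_T,\hat\mu_H)$ computed from the observations, the score statistic is
\begin{equation}\label{eq:Q}
\hat Q_T=S_T(\hat\beta_T)^\T\,\I_T(\hat\beta_T)^{-1}S_T(\hat\beta_T).
\end{equation}
It may be defined arbitrarily when the matrix is singular. When $\hat\theta_T$ is the quasi maximum likelihood estimator (QMLE) for the unmarked model \eqref{eq:null}, this is the statistic in Theorem 1 of \citet{CDPR}, where $S_T(\hat\beta_T)$ and $\I_T(\hat\beta_T)$ are written $\p_\psi l_g(\hat\nu_T)$ and $\hat\I_\psi$.

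\section{Asymptotic Distribution of the Score Statistic}\label{sec:main}

All three conditions below refer to the law under $H_0$.

\begin{condition}\label{c:marks}
\textbf{Marks.} The process $\y$ is stationary and ergodic, and $H(\y_0)$ has a finite, positive definite covariance matrix.
\end{condition}

\begin{condition}\label{c:moments}
\textbf{Moments.} For each $u>0$ the function $w(u;\cdot)$ is twice continuously differentiable. The processes
\[
A_t=1+\sum_{i=0}^2\sup_{\theta\in\Theta}|\p_\theta^i\lambda(t;\theta)|,\qquad
V_t=1+\sum_{i=0}^2\sup_{\theta\in\Theta}|\p_\theta^iU(t;\theta,\mu_H)|
\]
satisfy $\sup_{t\ge0}\E[A_t^p]<\infty$ for every $p>1$, and $\sup_{t\ge0}\E[V_t^4]<\infty$.
\end{condition}

\begin{condition}\label{c:est}
\textbf{Estimators.} $\sqrt T(\hat\theta_T-\theta^*)=O_P(1)$ and $\hat\mu_H\toP\mu_H$.
\end{condition}

\begin{thm}\label{thm:null}
Under $H_0$ and Conditions \ref{c:marks}--\ref{c:est}, $\hat Q_T\tod\chi^2_r$ as $T\to\infty$.
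\end{thm}

Appendix \ref{app:null} contains the whole proof.

\begin{remark}\label{rem:compare}
Theorem \ref{thm:null} contains Theorem 1 of \citet{CDPR}, because their hypotheses imply ours.

Our Condition \ref{c:marks} is part of their Conditions 1(v) and 4.

In our Condition \ref{c:moments}, the bound on $A_t$ is part of their Condition 2 [A2]. The bound on $V_t$ follows from their Condition 3, whose exponent is $(\dim\Theta+1)\vee4$. Smoothness of $w(u;\cdot)$ follows from their Condition 2 [A1], since $\lambda(t_1+u;\theta)=\eta+\vartheta w(u;\alpha)$ on the event $\{t_2>t_1+u\}$, which has positive probability.

In our Condition \ref{c:est}, consistency of $\hat\mu_H$ is part of their Condition 4. The rate for $\hat\theta_T$ concerns the unmarked process alone, and we take it from the same published result as they do. By \citet[Theorem 3.11]{CY}, under the smoothness, moment, ergodicity and identifiability assumptions [A1]--[A4], and with a positive definite Fisher information $\Gamma$, the QMLE satisfies $\sqrt T(\hat\theta_T-\theta^*)\tod\mathcal N(0,\Gamma^{-1})$. These assumptions make up their Condition 2 and the paragraph following it.\footnote{\citet{CDPR} also admit approximate maximizers of the likelihood, for which they take this normal limit as given. Condition \ref{c:est} covers these too. The approximation must be close enough for the limit to hold. A shortfall of $o_P(\sqrt T)$ in the log-likelihood, which the arXiv version of \citet{CY} literally allows, is too coarse for either proof, since it tolerates errors of order $T^{-1/3}$ in $\hat\theta_T$.}
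\end{remark}

\section{Local Power}\label{sec:power}

Fix $\gamma^*\in\R^r$. Under the alternative $H_1^T$, the observations are a non-explosive marked process with intensity \eqref{eq:model} at $(\theta^*,\phi^*,\gamma^*/\sqrt T)$. The process is obtained by thinning a Poisson measure independent of $\y$, so the law of a mark, given its time and the earlier marked points, is the same as under $H_0$. We need one further assumption, which is part of Condition 5 of \citet{CDPR}.

\begin{condition}\label{c:local}
For some $\epsilon>0$, $g(\x;\phi^*,\psi)$ is differentiable in $\psi$ for $|\psi|<\epsilon$, and $\E\big[\sup_{|\psi|<\epsilon}|\p_\psi g(\y_0;\phi^*,\psi)|^4\big]<\infty$.
\end{condition}

Let $\Omega$ be the limit of $\I_T(\beta^*)/T$ under $H_0$, which exists by Lemma \ref{lem:true} below.

\begin{thm}\label{thm:local}
Assume Conditions \ref{c:marks}--\ref{c:local}. Under $H_1^T$, $\hat Q_T$ converges in distribution to the non-central chi-squared law with $r$ degrees of freedom and non-centrality parameter $\gamma^{*\T}\Omega\gamma^*$.
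\end{thm}

Appendix \ref{app:local} deduces this from the null case. The limit is that of Theorem 2 of \citet{CDPR}. Our statement is for model \eqref{eq:model}, which starts from an empty history. Their Section 6 writes the alternative intensity with an infinite past, although the estimates in its proof integrate from time $0$. We do not treat alternatives with an infinite past.

\section{Conclusions and Future Extensions}\label{sec:concl}

Given the rate of the unmarked estimator, the chi-squared limit needs only a law of large numbers at fixed parameter values, the martingale central limit theorem and Taylor's formula. Ergodicity of the stationary Hawkes process need not be assumed, and the condition $\int_0^\infty sw(s;\alpha)\,ds<\infty$ is not used.

The argument also fills in two steps of the original proof. Lemma 3 of \citet{CDPR} infers joint ergodicity of events and marks from their independence and separate ergodicity. That inference fails in general, as two independent copies of a sinusoid with uniform phase show. Lemma \ref{lem:lln} below uses the independence of clusters instead. Their Lemma 4 states without proof that $\Omega$ is positive definite, and Lemma \ref{lem:true} below proves it.

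We have not addressed the verification of Conditions \ref{c:moments} and \ref{c:est} for particular decay functions, or power against fixed alternatives. Multivariate linear Hawkes processes also have a cluster representation and are a natural next case for the method.

\appendix

\section{Proof of Theorem \ref{thm:null}}\label{app:null}

Write $\lambda_t=\lambda(t;\theta^*)$ and $\tilde N(dt)=N(dt)-\lambda_t\,dt$. Predictability refers to the filtration of the marked points. Note that $\lambda(t;\theta)\ge\eta$. We use four standard facts.

\begin{description}
\item[F1] \emph{Clusters} \citep{HO}. The process $N$ can be generated as follows. Immigrants arrive on $[0,\infty)$ as a Poisson process of rate $\eta^*$. Every point $s$, immigrant or not, independently has children at the points of a Poisson process with intensity $\vartheta^*w(\cdot-s;\alpha^*)$ on $(s,\infty)$. An immigrant and its descendants form a cluster, which is finite because $\vartheta^*<1$.

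\item[F2] \emph{Mean ergodic theorem.} If $F(\y)$ and $F'(\y)$ are square integrable functions of finitely many values of the stationary ergodic process $\y$, then
\[
\frac1T\int_0^T\E[F(\y)F'(\y_{t+\cdot})]\,dt\to\E[F(\y)]\,\E[F'(\y)].
\]

\item[F3] \emph{Compensation.} For predictable $\xi$, $\E\int_0^T|\xi_t|\,N(dt)=\int_0^T\E[|\xi_t|\lambda_t]\,dt$. If $\sup_t\E[|\xi_t|^2\lambda_t]<\infty$, then
\[
\E\Big|\int_0^T\xi_t\,\tilde N(dt)\Big|^2=\int_0^T\E[|\xi_t|^2\lambda_t]\,dt,
\]
and so $\int_0^T\xi_t\,\tilde N(dt)=O_P(\sqrt T)$.

\item[F4] \emph{Martingale central limit theorem} (\citealp{Rebolledo}; \citealp[Theorem II.5.1]{ABGK}). Let $\xi$ be predictable with $\sup_t\E[|\xi_t|^4\lambda_t]<\infty$, and suppose that $T^{-1}\int_0^T\xi_t^{\otimes2}\lambda_t\,dt\toP\Omega$, a constant matrix. Then $T^{-1/2}\int_0^T\xi_t\,\tilde N(dt)\tod\mathcal N(0,\Omega)$. (The fourth moment bound makes the mean of the Lindeberg term $O(1/T)$.)
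\end{description}

\begin{lem}\label{lem:lln}
Fix $\theta\in\Theta$ and let $Z_t=(\lambda_t,\lambda(t;\theta),U(t;\theta,\mu_H))$. There is a random vector $Z^\infty$ such that, for every continuous $f:(0,\infty)^2\times\R^r\to\R$ with $\sup_t\E[f(Z_t)^2]<\infty$,
\[
\frac1T\int_0^Tf(Z_t)\,dt\toP\E[f(Z^\infty)]=\lim_{t\to\infty}\E[f(Z_t)].
\]
\end{lem}

\begin{proof}
In F1, let immigrants arrive on all of $\R$, and mark every point by $\y$. For $t\in\R$ and $a\ge0$, define $Z_t^a$ by the same sums as $Z_t$, taken over the points before $t$ in the clusters whose immigrant lies in $[t-a,t)$. Then $Z_t=Z_t^t$, and the processes $t\mapsto Z_t^a$, $a\ge0$, are jointly stationary. In particular $Z_0^a$ has the law of $Z_a$.

Increasing $a$ only adds terms to the three sums in $Z_0^a$. In each sum the absolute values of the terms have expected total at most $(1+\E|G(\y_0)|)\sup_t\E[A_t]$, whatever the value of $a$. By monotone convergence the three series over all clusters converge absolutely almost surely. They define $Z^\infty=\lim_{a\to\infty}Z_0^a$. Since $f(Z_0^a)$ is bounded in $L^2$,
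\[
\Delta(a):=\E|f(Z_0^a)-f(Z^\infty)|
\]
is bounded and tends to $0$. Hence $\E[f(Z_a)]\to\E[f(Z^\infty)]$. By stationarity,
\[
\E|f(Z_t)-f(Z_t^a)|=\E|f(Z_0^t)-f(Z_0^a)|\le\Delta(t)+\Delta(a).
\]
It therefore suffices to prove, for fixed $a$, that the time average of the stationary process $\zeta_t=f(Z_t^a)$ tends to $\E[\zeta_0]$ in $L^2$, and then to let $a\to\infty$.

Write $\zeta_t=F(C_t,\y_{t+\cdot})$, where $C_t$ is the finite set of points used in $Z_t^a$, shifted by $-t$. For $t\ge a$, the sets $C_0$ and $C_t$ come from immigrants in disjoint intervals. They are thus independent, with a common law $\pi$, and
\[
\E[\zeta_0\zeta_t]=\iint\E[F(C,\y)F(C',\y_{t+\cdot})]\,\pi(dC)\,\pi(dC').
\]
The integrand is dominated by $\|F(C,\y)\|_2\|F(C',\y)\|_2$, which is integrable. By F2 and dominated convergence, $u^{-1}\int_0^u\mathrm{cov}(\zeta_0,\zeta_t)\,dt\to0$ as $u\to\infty$. So the variance of the time average, $2T^{-2}\int_0^T\!\int_0^u\mathrm{cov}(\zeta_0,\zeta_t)\,dt\,du$, tends to $0$.
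\end{proof}

\begin{lem}\label{lem:true}
There is a positive definite matrix $\Omega$ such that
\[
T^{-1/2}S_T(\beta^*)\tod\mathcal N(0,\Omega),\qquad T^{-1}\I_T(\beta^*)\toP\Omega.
\]
\end{lem}

\begin{proof}
Let $\xi_t=U(t;\beta^*)/\lambda_t$. Then
\[
S_T(\beta^*)=\int_0^T\xi_t\,\tilde N(dt),\qquad
\I_T(\beta^*)=\int_0^T\xi_t^{\otimes2}\lambda_t\,dt+\int_0^T\xi_t^{\otimes2}\,\tilde N(dt).
\]
By Condition \ref{c:moments} and $\lambda_t\ge\eta^*$, both $\E[|\xi_t|^4\lambda_t^2]$ and $\E[|\xi_t|^4\lambda_t]$ are bounded in $t$. Apply Lemma \ref{lem:lln} entrywise with $\theta=\theta^*$, writing $Z^\infty=(\lambda^\infty,\lambda^\infty,U^\infty)$. This gives
\[
\frac1T\int_0^T\xi_t^{\otimes2}\lambda_t\,dt\toP\Omega:=\E\big[(U^\infty)^{\otimes2}/\lambda^\infty\big],
\]
and the two limits follow from F4 and F3.

Suppose that $c^\T\Omega c=0$ for some $c\ne0$, so that $c^\T U^\infty=0$ almost surely. Choose $b$ with $\int_0^bw(s;\alpha^*)\,ds>0$. The childless immigrants in $[-b,0)$ form a Poisson process $\Pi$ of rate $\eta^*e^{-\vartheta^*}$, independent of all other clusters. Write $c^\T U^\infty=J+J'$, where $J$ is the contribution of $\Pi$. The event $\{\Pi=\emptyset\}$ has positive probability, is independent of $J'$, and forces $J'=-J=0$. Hence $J'=0$, and so $J=0$, almost surely. But given that $\Pi$ consists of one point $-s$, the variable $s$ is uniform on $(0,b]$ and $J=\vartheta^*w(s;\alpha^*)\,c^\T G(\y_{-s})$. By Condition \ref{c:marks} this is non-zero with positive probability, a contradiction.
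\end{proof}

\begin{lem}\label{lem:flat}
For every $\theta\in\Theta$, $T^{-1}S_T(\theta,\mu_H)\toP0$.
\end{lem}

\begin{proof}
We have
\[
S_T(\theta,\mu_H)=\int_0^T\frac{U(t;\theta,\mu_H)}{\lambda(t;\theta)}\,\tilde N(dt)
+\int_0^TU(t;\theta,\mu_H)\Big(\frac{\lambda_t}{\lambda(t;\theta)}-1\Big)dt.
\]
The first term is $O_P(\sqrt T)$ by F3 and Condition \ref{c:moments}. The second integrand is a continuous function of $Z_t$, bounded in $L^2$ by Condition \ref{c:moments}. It has mean zero for every $t$, because $\E[G(\x_i)\mid N]=0$ and both intensities are functions of $N$. By Lemma \ref{lem:lln} the second term is $o_P(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:null}]
By Lemma \ref{lem:true} and Slutsky's lemma, it is enough to show that
\begin{equation}\label{eq:plug}
\I_T(\hat\beta_T)-\I_T(\beta^*)=o_P(T),\qquad S_T(\hat\beta_T)-S_T(\beta^*)=o_P(\sqrt T).
\end{equation}
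Fix a closed ball $B\subset\Theta\times\R^r$ centred at $\beta^*$. It contains $\hat\beta_T$ with probability tending to one, and we work on that event.

\smallskip\noindent\textbf{Step 1: a crude bound.}
On $B$, $\lambda(t;\theta)$ is bounded below by a positive constant. By \eqref{eq:affine}, the $\beta$-derivatives of $U$ of order $0,1,2$ are bounded on $B$ by a constant times $V_tA_t$. Those of $1/\lambda$ are bounded by a constant times $A_t^2$. By the product rule, those of $U$, $U/\lambda$ and $(U/\lambda)^{\otimes2}$ are all bounded by the predictable process $D_t=KV_t^2A_t^6$, for some constant $K$. Put
\[
M_T=\frac1T\int_0^TD_t\,\{N(dt)+dt\}.
\]
By F3, Cauchy--Schwarz and Condition \ref{c:moments}, $\sup_T\E[M_T]\le K\sup_t\E[V_t^2A_t^7]<\infty$. We may therefore differentiate under the integrals, and the first and second derivatives of $S_T$ and $\I_T$ are bounded on $B$ by $TM_T$, where $M_T=O_P(1)$. In particular $|\I_T(\hat\beta_T)-\I_T(\beta^*)|\le TM_T|\hat\beta_T-\beta^*|=o_P(T)$, which is the first half of \eqref{eq:plug}.

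\smallskip\noindent\textbf{Step 2: the derivative in $\theta$ is negligible.}
For a unit vector $e$ and small $\epsilon>0$, Taylor's formula gives
\[
\frac{|\p_\theta S_T(\beta^*)\,e|}{T}\le\frac{|S_T(\theta^*+\epsilon e,\mu_H)-S_T(\theta^*,\mu_H)|}{\epsilon T}+\epsilon M_T.
\]
For fixed $\epsilon$, the first term on the right tends to zero in probability by Lemma \ref{lem:flat}. The second has mean $O(\epsilon)$ uniformly in $T$. Since $\epsilon$ is arbitrary, $\p_\theta S_T(\beta^*)=o_P(T)$.

\smallskip\noindent\textbf{Step 3: substituting the estimators.}
By the mean value inequality, Steps 1 and 2, and Condition \ref{c:est},
\begin{align*}
|S_T(\hat\theta_T,\hat\mu_H)-S_T(\theta^*,\hat\mu_H)|
&\le\big\{|\p_\theta S_T(\beta^*)|+TM_T|\hat\beta_T-\beta^*|\big\}\,|\hat\theta_T-\theta^*|\\
&=o_P(T)\,O_P(T^{-1/2}).
\end{align*}
By \eqref{eq:affine}, and F3 applied to an integrand with values in $[0,1]$,
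\[
S_T(\theta^*,\hat\mu_H)-S_T(\beta^*)=-(\hat\mu_H-\mu_H)\int_0^T\Big(1-\frac{\eta^*}{\lambda_t}\Big)\tilde N(dt)=o_P(1)\,O_P(\sqrt T).
\]
Together these give the second half of \eqref{eq:plug}.
\end{proof}

\section{Proof of Theorem \ref{thm:local}}\label{app:local}

All calculations are under $H_0$ until the last paragraph. Put $W_T=T^{-1/2}S_T(\beta^*)$, keep $\xi_t=U(t;\beta^*)/\lambda_t$, and let
\[
\delta_t=\lambda_g(t;\theta^*,\phi^*,\gamma^*/\sqrt T)/\lambda_t-1.
\]
The likelihood of a marked point process with intensity $\lambda_g$ is $\prod_i\lambda_g(t_i)\exp(-\int_0^T\lambda_g\,dt)$ times the conditional densities of the marks \citep[Section 7.3]{DVJ}. The mark factors are the same under $H_1^T$ and $H_0$, so the likelihood ratio $L_T$ satisfies
\begin{equation}\label{eq:LR}
\log L_T=\int_0^T\delta_t\,\tilde N(dt)+\int_0^T\{\log(1+\delta_t)-\delta_t\}\,N(dt).
\end{equation}

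Let $\rho_T(\x)=\sqrt T\{g(\x;\phi^*,\gamma^*/\sqrt T)-1\}-\gamma^{*\T}G(\x)$. By Condition \ref{c:local} and dominated convergence, $\E|\rho_T(\y_0)|^4\to0$. Moreover,
\[
\sqrt T\,\delta_t=\gamma^{*\T}\xi_t+R_t,\qquad
R_t=\sum_{t_i<t}\frac{\vartheta^*w(t-t_i;\alpha^*)}{\lambda_t}\,\rho_T(\x_i).
\]
The weights in $R_t$ are non-negative functions of $N$ with sum at most one. Jensen's inequality gives $\E[|R_t|^q\mid N]\le\E|\rho_T(\y_0)|^q$ for $q=2,4$, so $\sup_t\E[|R_t|^q\lambda_t]\to0$ as $T\to\infty$. Now F3, Lemma \ref{lem:true} and the triangle inequality in $L^2(N)$ yield
\[
\int_0^T\delta_t\,\tilde N(dt)=\gamma^{*\T}W_T+o_P(1),\qquad
\int_0^T\delta_t^2\,N(dt)\toP\gamma^{*\T}\Omega\gamma^*.
\]
Also $\E\int_0^T\delta_t^4\,N(dt)=O(1/T)$ by F3, so $\max_{t_i\le T}|\delta_{t_i}|\toP0$. Expanding the logarithm in \eqref{eq:LR} to second order, we obtain
\[
\log L_T=\gamma^{*\T}W_T-\tfrac12\gamma^{*\T}\Omega\gamma^*+o_P(1).
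\]

Le Cam's first and third lemmas \citep[Examples 6.5 and 6.7]{vdV} state the following. Suppose that under $H_0$ the pair $(W_T,\log L_T)$ is asymptotically jointly normal, with means $0$ and $-\sigma^2/2$, variances $\Omega$ and $\sigma^2$, and covariance $\tau$. Then variables that are $o_P(1)$ under $H_0$ remain so under $H_1^T$, and $W_T\tod\mathcal N(\tau,\Omega)$ under $H_1^T$. By Lemma \ref{lem:true} this applies with $\sigma^2=\gamma^{*\T}\Omega\gamma^*$ and $\tau=\Omega\gamma^*$. By \eqref{eq:plug} and Lemma \ref{lem:true}, $\hat Q_T=W_T^\T\Omega^{-1}W_T+o_P(1)$ under $H_0$, and hence under $H_1^T$. Since $\Omega^{-1/2}W_T\tod\mathcal N(\Omega^{1/2}\gamma^*,I_r)$ under $H_1^T$, the theorem follows. \qed

\begin{thebibliography}{99}

\bibitem[Andersen et~al.(1993)]{ABGK}
Andersen, P.~K., \O.~Borgan, R.~D. Gill, and N.~Keiding (1993).
\emph{Statistical Models Based on Counting Processes}. Springer.

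\bibitem[Bonnet et~al.(2024)]{Bonnet}
Bonnet, A., C.~Dion-Blanc, and M.~Sadeler Perrin (2024).
Testing procedures based on maximum likelihood estimation for marked Hawkes processes. arXiv:2410.05008.

\bibitem[Christgau et~al.(2022)]{CPH}
Christgau, A.~M., L.~Petersen, and N.~R. Hansen (2022).
Nonparametric conditional local independence testing. arXiv:2203.13559.

\bibitem[Clinet(2020)]{Clinet}
Clinet, S. (2020).
Quasi-likelihood analysis for marked point processes and application to marked Hawkes processes. arXiv:2001.11624.

\bibitem[Clinet et~al.(2019)]{CDPR}
Clinet, S., W.~T.~M. Dunsmuir, G.~W. Peters, and K.-A. Richards (2019).
Asymptotic distribution of the score test for detecting marks in Hawkes processes. arXiv:1904.13147. Journal version in \emph{Statistical Inference for Stochastic Processes}~24 (2021).

\bibitem[Clinet and Yoshida(2017)]{CY}
Clinet, S. and N.~Yoshida (2017).
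Statistical inference for ergodic point processes and application to limit order book.
\emph{Stochastic Processes and their Applications}~127, 1800--1839. arXiv:1512.01899.

\bibitem[Daley and Vere-Jones(2003)]{DVJ}
Daley, D.~J. and D.~Vere-Jones (2003).
\emph{An Introduction to the Theory of Point Processes}, Volume I (2nd ed.). Springer.

\bibitem[Dukes et~al.(2018)]{Dukes}
Dukes, O., V.~Avagyan, and S.~Vansteelandt (2018).
Doubly robust tests of exposure effects under high-dimensional confounding. arXiv:1805.06714.

\bibitem[Graham(2019)]{Graham}
Graham, C. (2019).
Regenerative properties of the linear Hawkes process with unbounded memory. arXiv:1905.11053.

\bibitem[Hawkes(1971)]{Hawkes1971}
Hawkes, A.~G. (1971).
Spectra of some self-exciting and mutually exciting point processes. \emph{Biometrika}~58, 83--90.

\bibitem[Hawkes and Oakes(1974)]{HO}
Hawkes, A.~G. and D.~Oakes (1974).
A cluster process representation of a self-exciting process. \emph{Journal of Applied Probability}~11, 493--503.

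\bibitem[Kwan et~al.(2024)]{KCD}
Kwan, T.-K.~J., F.~Chen, and W.~Dunsmuir (2024).
Likelihood inference of the non-stationary Hawkes process with non-exponential kernel. arXiv:2408.09710.

\bibitem[Landau(1913)]{Landau}
Landau, E. (1913).
Einige Ungleichungen f\"ur zweimal differentiierbare Funktionen. \emph{Proceedings of the London Mathematical Society} (2)~13, 43--49.

\bibitem[Maker(1940)]{Maker}
Maker, P.~T. (1940).
The ergodic theorem for a sequence of functions. \emph{Duke Mathematical Journal}~6, 27--30.

\bibitem[Neyman(1959)]{Neyman}
Neyman, J. (1959).
Optimal asymptotic tests of composite statistical hypotheses. In U.~Grenander (Ed.), \emph{Probability and Statistics}, 213--234. Wiley.

\bibitem[Ogata(1978)]{Ogata}
Ogata, Y. (1978).
The asymptotic behaviour of maximum likelihood estimators for stationary point processes. \emph{Annals of the Institute of Statistical Mathematics}~30, 243--261.

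\bibitem[Rebolledo(1980)]{Rebolledo}
Rebolledo, R. (1980).
Central limit theorems for local martingales. \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete}~51, 269--286.

\bibitem[Richards et~al.(2019)]{RDP}
Richards, K.-A., W.~T.~M. Dunsmuir, and G.~W. Peters (2019).
Score test for marks in Hawkes processes. Research Paper 405, Quantitative Finance Research Centre, University of Technology Sydney.

\bibitem[van~der Vaart(1998)]{vdV}
van~der Vaart, A.~W. (1998).
\emph{Asymptotic Statistics}. Cambridge University Press.

\end{thebibliography}

\end{document}
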